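# A short proof that every separable infinite-dimensional Banach space supports hypercyclic multilinear operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cardeccia showed that every separable infinite-dimensional Banach space supports a hypercyclic $m$-linear operator for every $m\ge1$. We give an elementary one-page proof that covers all $m\ge2$ at once. We write down a dense sequence first, and then an explicit series defining an operator that has this sequence as an orbit. A short proof of the classical case $m=1$ is included. A small change in the construction produces, for every $m\ge 2$, operators that are symmetric and frequently hypercyclic.

## 1. Introduction

Let $X$ be a real or complex Banach space and let $M:X^m\to X$ be a continuous $m$-linear operator. Following Bès and Conejero [3], an *orbit* of $M$ is a sequence $(x_n)_{n\ge1}$ such that
$$x_n=M(x_{n-m},\dots,x_{n-1})\qquad(n>m).$$
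The operator is *hypercyclic* if it has a dense orbit. We give a new proof of the following result.

**Theorem 1** (Cardeccia [4, Theorem 3.3]). *Let $X$ be a separable infinite-dimensional Banach space. For every $m\ge1$ there is a hypercyclic $m$-linear operator on $X$.*

### Previous work

The case $m=1$ is due independently to Ansari [1] and Bernal-González [2]. For $m\ge2$, Bès and Conejero [3] found examples on some non-normable Fréchet spaces and asked whether any exist on Banach spaces. Cardeccia answered their question with Theorem 1. His is the only earlier proof for $m\ge 2$ that I know of. It is written out for $m=2$, and the case $m>2$ is described as analogous.

That proof starts from the operator $(x,y)\mapsto y_1B_\omega x$ on $\ell_1$, where $B_\omega$ is a weighted backward shift, and looks for initial vectors. It has four parts:

1. The iterates are computed as products with Fibonacci exponents.
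2. A recurrence with Fibonacci coefficients is solved in order to cancel these products.
3. A universal vector is constructed by induction, subject to bounds on the products of the reciprocals of its coordinates.
4. The example is transferred to $X$ by a quasiconjugacy, using the existence of bounded Markushevich bases.

### What is new

Section 2 proves the theorem for all $m\ge2$ without any of these steps. We choose the orbit first. At widely spaced times it visits the points of a dense set. At every other time $n$ it is a multiple of the $n$-th vector of a biorthogonal sequence. Any two consecutive terms then reveal the current time, so a multilinear operator can read the time and output the next term. Continuity of this operator reduces to the four inequalities
$$2<0+3,\qquad 4<3+2,\qquad 0<2+4,\qquad 3<4+0.$$
The proof works directly in $X$, over either scalar field, and uses only Riesz's lemma and the Hahn–Banach theorem. It shares one idea with [4]: part of the orbit is made dense, and the remaining terms are used to control it.

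Section 3 proves the case $m=1$, so that no part of Theorem 1 rests on a citation. The strategy there is known. Section 4, which is not needed for Theorem 1, gives a strengthening that appears to be new.

## 2. Proof of Theorem 1 for $m\ge2$

We use the following standard fact.

**Lemma 2.** *Let $F$ and $Z$ be subspaces of $X$ with $\dim F<\infty$ and $\dim Z=\infty$. There are $e\in Z$ and $e^*\in X^*$ with $\|e\|=e^*(e)=1$, $\|e^*\|\le3$ and $e^*|_F=0$.*

*Proof.* By Riesz's lemma, $Z$ contains a sequence of unit vectors at mutual distances at least $3/4$. If each were within $1/3$ of a point of $F$, those points would form a bounded sequence in $F$ with mutual distances at least $1/12$. This is impossible in finite dimension. So some unit vector $e\in Z$ has $\operatorname{dist}(e,F)\ge1/3$, and the Hahn–Banach theorem gives $e^*$. ∎

**Step 1: the sequence.** Fix $f\in X^*$ with $\|f\|=1$. Apply Lemma 2 for $n=1,2,\dots$ in turn, with $F=\operatorname{span}\{e_k:k<n\}$ and $Z=\ker f\cap\bigcap_{k<n}\ker e_k^*$. This gives vectors $e_n$ and functionals $e_n^*$ with
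$$\|e_n\|=1,\qquad \|e_n^*\|\le3,\qquad e_n^*(e_k)=\delta_{nk},\qquad f(e_n)=0.$$

The set $X\setminus\ker f$ is open and dense, so it contains a sequence $(d_j)$ that is dense in $X$. Choose multiples of four $n_1<n_2<\cdots$ with
$$n_j\ge\max\{\|d_j\|,\ 1/|f(d_j)|\},$$
and call them the *target times*.

Let $a_n=0,3,2,4$ for $n\equiv0,1,2,3\pmod 4$, respectively. The four inequalities in the introduction say that
$$a_n-a_{n-1}-a_{n-2}\le-1\qquad\text{for all }n.\tag{1}$$

For $n\ge 1$ define $x_n\in X$ and $f_n\in X^*$ by
$$
(x_n,f_n)=\begin{cases}\bigl(d_j,\ f/f(d_j)\bigr)&\text{if }n=n_j,\\[2pt]
\bigl(2^{na_n}e_n,\ 2^{-na_n}e_n^*\bigr)&\text{if $n$ is not a target time.}\end{cases}
$$
The sequence $(x_n)$ is dense, since it contains every $d_j$. We have $f_n(x_n)=1$ for every $n$. Since $e_k$ is annihilated by $f$ and by every $e_n^*$ with $n\ne k$,
$$f_n(x_k)=0\qquad\text{if $k$ is not a target time and }n\ne k.\tag{2}$$
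Finally, since $a_n=0$ at target times, for every $n$ we have
$$\|x_n\|\le n\,2^{na_n},\qquad \|f_n\|\le 3n\,2^{-na_n}\le 3n.\tag{3}$$

**Step 2: the operator.** Define
$$M(u_1,\dots,u_m)=\sum_{n>m}f_{n-m}(u_1)\cdots f_{n-1}(u_m)\,x_n.\tag{4}$$
Since $m\ge2$, both $f_{n-2}$ and $f_{n-1}$ occur in the $n$-th term. By (3), (1) and the bound $a_{n-1}+2a_{n-2}\le12$,
$$
\|f_{n-m}\|\cdots\|f_{n-1}\|\,\|x_n\|
\le(3n)^{m+1}\,2^{\,na_n-(n-1)a_{n-1}-(n-2)a_{n-2}}
\le(3n)^{m+1}\,2^{12-n}.
$$
The right side is summable, so $M$ is a continuous $m$-linear operator.

**Step 3: the sequence is an orbit.** Let $k>m$. Then
$$M(x_{k-m},\dots,x_{k-1})=\sum_{n>m}\Bigl(\prod_{i=1}^m f_{n-i}(x_{k-i})\Bigr)x_n.$$
At least one of $k-1$ and $k-2$ is not a target time. By (2), the product therefore vanishes for every $n\ne k$. For $n=k$ all its factors equal $1$. Hence $M(x_{k-m},\dots,x_{k-1})=x_k$, and the dense sequence $(x_n)$ is an orbit of $M$. ∎

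## 3. Proof of Theorem 1 for $m=1$

We show that the exponential of a backward shift is hypercyclic. This approach goes back to Salas [7] and to Desch, Schappacher and Webb [5]. We follow the outline of Shkarin [8, Section 2], with an explicit polynomial in place of his determinant computation.

Let $(v_n)_{n\ge0}$ be a linearly independent sequence with dense span $E$. Inductively put $b_n=v_n-\sum_{i<n}b_i^*(v_n)b_i$, and use the Hahn–Banach theorem to choose $b_n^*\in X^*$ with $b_n^*(b_i)=\delta_{ni}$ for $i\le n$. Then $(b_n,b_n^*)$ is biorthogonal and the $b_n$ span $E$. Define a bounded operator by
$$Sx=\sum_{n\ge1}\frac{b_n^*(x)\,b_{n-1}}{2^n\|b_n^*\|\,\|b_{n-1}\|}.$$
It sends $b_0$ to $0$ and every other $b_n$ to a nonzero multiple of $b_{n-1}$.

**Claim.** *For each $x\in E$ there are vectors $x(t)$, $t\in\mathbb R\setminus\{0\}$, such that $x(t)\to x$ and $\exp(tS)x(t)\to0$ as $|t|\to\infty$.*

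Choose $k\ge1$ with $x\in\operatorname{span}\{b_0,\dots,b_{k-1}\}$. Then $x=S^ku$ for some $u\in\operatorname{span}\{b_k,\dots,b_{2k-1}\}$, and $S^{2k}u=0$. Expand the monic polynomial with roots $k,\dots,2k-1$ in falling factorials:
$$Q(z)=\prod_{j=k}^{2k-1}(z-j)=\sum_{i=0}^k c_i\,z(z-1)\cdots(z-i+1),\qquad c_k=1.$$
Put $x(t)=\sum_{i=0}^k c_it^{i-k}S^iu$. Then $x(t)\to S^ku=x$. Collecting powers of $S$ gives
$$\exp(tS)x(t)=\sum_{j\ge0}\Bigl(\sum_{i=0}^{\min(j,k)}\frac{c_i}{(j-i)!}\Bigr)t^{j-k}S^ju=\sum_{j\ge0}\frac{Q(j)}{j!}\,t^{j-k}S^ju.$$
The terms with $j\ge k$ vanish, because either $Q(j)=0$ or $S^ju=0$. The remaining terms tend to $0$. This proves the claim.

Let $T=\exp(S)$. For $x,y\in E$ put $z_n=x(n)+\exp(-nS)\,y(-n)$. By the claim,
$$z_n\to x,\qquad T^nz_n=\exp(nS)\,x(n)+y(-n)\to y.$$
So for each nonempty open set $V$, the open set $\bigcup_{n\ge 0} T^{-n}(V)$ is dense. Let $V$ range over a countable base of nonempty open sets. By Baire's theorem some vector lies in all these unions, and its orbit under $T$ is dense. This completes the proof of Theorem 1. ∎

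## 4. Symmetric operators with frequent visits

**Theorem 3.** *Let $X$ be an infinite-dimensional Banach space, let $m\ge2$, and let $(d_j)_{j\ge1}$ be any sequence of nonzero vectors in $X$. There is a continuous symmetric $m$-linear operator on $X$ with an orbit $(x_n)$ such that, for every $j$, the set $\{n:x_n=d_j\}$ contains an infinite arithmetic progression.*

*Proof.* By Baire's theorem, the closed hyperplanes $\{g\in X^*:g(d_j)=0\}$ do not cover $X^*$. So there is $f\in X^*$ of norm one with $f(d_j)\ne0$ for all $j$. We repeat Step 1 of Section 2 with two changes.

First, let $A_j$ be the set of odd multiples of $2^{j+1}m$ that are at least $\max\{\|d_j\|,1/|f(d_j)|\}$. These sets are disjoint infinite arithmetic progressions consisting of multiples of $4m$. The target times are now the elements of $\bigcup_jA_j$, and we put $(x_n,f_n)=(d_j,f/f(d_j))$ for $n\in A_j$.

Second, when choosing $(e_n,e_n^*)$, we enlarge $F$ to contain the finitely many vectors $x_l$ for which $l\le n+2m$ is a target time.

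At all other times, define $(x_n,f_n)$ as before. Then (2) and (3) still hold, so (4) defines a continuous operator $M$ with orbit $(x_n)$. In addition,
$$f_n(x_l)=0\qquad\text{whenever }0<|n-l|\le2m.\tag{5}$$
If $l$ is not a target time, this follows from (2). If $l$ is a target time, then $n$ is not, and $e_n^*(x_l)=0$ by the second change.

Let $k>m$ and let $\sigma$ be a permutation of $\{1,\dots,m\}$. In the series for $M(x_{k-\sigma(m)},\dots,x_{k-\sigma(1)})$, the coefficient of $x_n$ is
$$\prod_{i=1}^m f_{n-i}(x_{k-\sigma(i)}).$$
Suppose it is nonzero. For some $i$ the index $k-\sigma(i)$ is not a target time. For this $i$, (2) gives $n-i=k-\sigma(i)$, so $|n-k|<m$. Now (5) forces $n-i=k-\sigma(i)$ for every $i$. Summing over $i$ gives $n=k$, and so $\sigma$ is the identity.

Thus $M$ vanishes on every nontrivial rearrangement of $(x_{k-m},\dots,x_{k-1})$. It follows that $(x_n)$ is also an orbit of the symmetric operator
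$$(u_1,\dots,u_m)\mapsto\sum_\sigma M(u_{\sigma(1)},\dots,u_{\sigma(m)}).\qquad ∎$$

Taking $X$ separable and $(d_j)$ dense gives two consequences.

- The orbit visits each nonempty open set at a set of times of positive lower density. So every separable infinite-dimensional Banach space supports a symmetric *frequently hypercyclic* $m$-linear operator for each $m\ge2$. This fails for $m=1$: Shkarin [9] showed that some such spaces support no frequently hypercyclic linear operator.
- Grosse-Erdmann and Kim [6] call a bilinear operator *bihypercyclic* if some pair of vectors generates a dense set under repeated application of the operator. They asked whether symmetric examples exist. A hypercyclic bilinear operator is bihypercyclic, so Theorem 3 recovers and strengthens Cardeccia's affirmative answer for infinite-dimensional spaces [4, Theorem 4.4].
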